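\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{icorollary}[itheorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\mc}{\mathcal}
\newcommand{\vt}{\vartheta}
\newcommand{\Xt}{\widetilde X}
\newcommand{\rank}{\operatorname{rank}}
\numberwithin{equation}{section}

\begin{document}

\title{The theorems of Moss\'e and Cobham for random substitution systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

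\begin{abstract}
We prove analogues of Moss\'e's recognisability theorem and of Cobham's theorem for all primitive, geometrically compatible random substitutions. In both, sofic shifts take the place of periodic ones. The subshift is non-sofic if and only if, at every level, some legal word forces a boundary between inflation words. If the geometric hulls of two random substitutions with multiplicatively independent inflation factors have a common local factor, then both inflation factors are integers and the common factor is sofic. It follows that a non-sofic system with a Pisot inflation factor has a dense group of eigenvalues for every fully supported ergodic measure. For constant length, we also remove the assumption of recognisability from the classification of intrinsic ergodicity due to Gohlke and Mitchell.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{substitution} generates a subshift by repeatedly replacing letters with words. Two classical theorems say that, for a primitive substitution, the subshift remembers how it was made unless it is periodic. By Moss\'e's theorem \cite{Mosse1,Mosse2}, each of its sequences can be cut into inflation words in only one way. By Cobham's theorem \cite{Cobham} and its extensions \cite{Durand,Fagnot}, the subshift determines the inflation factor up to rational powers.

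A \emph{random substitution} offers a finite set of images for each letter, and each occurrence of the letter chooses separately. Such rules were studied by Peyri\`ere \cite{Peyriere} and by Godr\`eche and Luck \cite{GL}, who used them to model quasicrystals of positive entropy. Their subshifts range from those of deterministic substitutions to all transitive shifts of finite type \cite{GRS}. The hierarchy of inflation words may therefore be plainly visible in the sequences, or it may leave no trace at all.

The usual response is to assume \emph{recognisability}, that is, to take the conclusion of Moss\'e's theorem as a hypothesis. Under this hypothesis, Gohlke and Mitchell \cite{GM} determined the measures of maximal entropy for primitive, geometrically compatible random substitutions, and characterised intrinsic ergodicity by a Markov chain in inverse time. Recognisability is also central to work on mixing \cite{MRST} and on automorphism groups \cite{FRS}. However, it fails for the two best known examples, the random Fibonacci and random period doubling substitutions. Miro, Rust, Sadun and Tadeo \cite[Sec.~2.2]{MRST} point out that no counterpart of Moss\'e's theorem is known, and that aperiodicity does not suffice. A weaker requirement, used in \cite{FRS,MRST}, is that \emph{some} words have a unique decomposition. Such words have been constructed at all levels for the random Fibonacci substitution \cite{MRST} and for a family of its generalisations \cite{EMM}.

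In this work, we determine when the hierarchy is visible, for the whole class of primitive, geometrically compatible random substitutions. Our first main result is that soficity is the only obstruction. Either the subshift is sofic, or for every $n$ there is a legal word that forces a boundary between level-$n$ inflation words wherever it occurs. The two cases exclude each other.

Our second main result is that a non-sofic system determines its inflation factor up to rational powers, and that the same holds for its non-sofic local factors. We know of no earlier result of this kind for random substitutions. The closest relatives that we have found concern systolic tree automata \cite{CSW}, for which the classes of languages belonging to two arities are either equal or incomparable \cite{FMRS}. In that setting, the position of the tree is given. For a subshift it is hidden, and if the tiles have different lengths then even the shape of the tree is random.

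As an application, we describe the measures of maximal entropy of every primitive random substitution of constant length. Apart from the sofic case, they are classified by a Markov chain in inverse time as in \cite{GM}, whose states are now sets of letters.

The proofs depend on the arithmetic of the inflation factor. If it is irrational, we use the Galois conjugates of the lengths of words. Words that maximise such a conjugate have few decompositions. In the non-Pisot case, the convex hull of the conjugates has too little curvature to allow two independent scaling symmetries. If the inflation factor is an integer, there are no conjugates, and we have to prove that a language is regular. We do this by finding, on every scale, a position across which only a bounded amount of information passes.

\subsection*{Outline}
Section~\ref{SEC:prelim} fixes notation, and the main results are stated in Section~\ref{SEC:main}. Section~\ref{SEC:integer} contains the criterion for soficity on which the integer case of both theorems rests. We prove the analogue of Moss\'e's theorem in Section~\ref{SEC:sync} and that of Cobham's theorem in Section~\ref{SEC:cobham}. Intrinsic ergodicity is treated in Section~\ref{SEC:mme}.

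\section{Preliminaries}\label{SEC:prelim}

\subsection{Symbolic notation}
We write $S$ for the left shift and $x_{[i,j)}=x_i\cdots x_{j-1}$. A subshift $Z$ is \emph{sofic} if its language is regular. A point of $Z$ is \emph{transitive} if it contains every word of the language. Transitive points have full measure for every fully supported ergodic measure. The subshifts considered below are irreducible: for any two words $u,v$ of the language, some word $uwv$ belongs to it. A transitive point then contains each word infinitely often. In particular, a point of $Z$ that differs from a transitive point in finitely many places is transitive.

\subsection{Random substitutions}
A \emph{random substitution} $\vt$ assigns to each letter $a$ of a finite alphabet $\mc A$ a finite non-empty set $\vt(a)$ of non-empty words. It acts on words and sequences by concatenating all possible choices, and on sets by taking unions. The words in $\vt^n(a)$ are the \emph{level-$n$ inflation words of type $a$}. Their subwords are \emph{legal}, and $X_\vt$ is the subshift of sequences whose subwords are all legal. A \emph{marginal} is a substitution $\theta$ with $\theta(a)\in\vt(a)$ for all $a$.

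\begin{definition}[\cite{GM}]
A random substitution is \emph{primitive} if one of its powers has a primitive marginal. It is \emph{geometrically compatible}, with \emph{inflation factor} $\lambda>1$, if there are lengths $L_a>0$ such that $L(v)=\lambda L_a$ for all $v\in\vt(a)$. Here, $L(v)$ is the sum of the lengths of the letters of $v$.
\end{definition}

\emph{All random substitutions in this paper are primitive and geometrically compatible.} If we can take $L_a=1$ for all $a$, then $\vt$ has \emph{constant length} $\lambda$. We use the following standard consequences of primitivity; see \cite{RS}. The language of $X_\vt$ is the set of legal words, $X_{\vt^n}=X_\vt$, and $\vt(X_\vt)\subset X_\vt$. Every legal word occurs in some word of $\vt^n(a)$, for all $a$ and all large $n$.

The number $\lambda$ is an algebraic integer. It is the Perron--Frobenius eigenvalue of a primitive rational matrix, namely the average of the matrices of the marginals. Hence its other conjugates have smaller modulus, and $L$ is a multiple of a vector with entries in $\Z[\lambda]$.

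\subsection{Decompositions and synchronising pairs}
A \emph{level-$n$ decomposition} of $x\in X_\vt$ consists of $y\in X_\vt$ and increasing integers $(k_i)_{i\in\Z}$ with $x_{[k_i,k_{i+1})}\in\vt^n(y_i)$ for all $i$. The $k_i$ are its \emph{cuts}. By compactness, every point has decompositions of all levels. Composing with a level-$k$ decomposition of $y$ gives a level-$(n+k)$ decomposition of $x$.

\begin{definition}
A position is \emph{$n$-forced} in $x$ if it is a cut of every level-$n$ decomposition of $x$. A pair of words $(u,v)$ is \emph{$n$-synchronising} if $uv$ is legal and $0$ is $n$-forced in every $x\in X_\vt$ with $x_{[-|u|,|v|)}=uv$.
\end{definition}

The points that have a level-$n$ decomposition without a cut at $0$ form a closed set. Hence the $n$-forced positions are exactly the occurrences of $n$-synchronising pairs. An $(n+1)$-forced position is also $n$-forced.

\subsection{Geometric hull and local factors}
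Given a subshift $Z$ and a length for each letter, the \emph{tiling space over $Z$} consists of the tilings of $\R$ by labelled intervals of these lengths whose sequence of labels lies in $Z$. The endpoints of tiles are \emph{vertices}. The \emph{geometric hull} $Y_\vt$ is the tiling space over $X_\vt$ with lengths $L$. A tiling space $Y$ is a \emph{local factor} of $Y_\vt$ if there is a surjection $Y_\vt\to Y$ that commutes with translations, such that the tiles of the image at the origin depend only on the original tiling in a fixed bounded interval.

\subsection{Lengths of legal words}
Let $\Lambda=\{L(w):w\text{ legal or empty}\}$ and $\K=\Q(\lambda)$. The next lemma rests on digit expansions in the manner of Dumont and Thomas \cite{DT}.

\begin{lemma}\label{LEM:lengths}
We have $\lambda\Lambda\subset\Lambda\subset\lambda\Lambda+F$ for a finite set $F$. Suppose that all $L_a$ lie in $\K$, and let $\sigma\colon\K\to\C$ be an embedding other than the identity. Then $|\sigma(t)|=o(t)$ as $t\to\infty$ in $\Lambda$. Moreover,
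\begin{enumerate}
\item if $|\sigma(\lambda)|<1$, then $\sigma(\Lambda)$ is bounded;
\item if $|\sigma(\lambda)|=1$, then $\sigma(\Lambda)$ is unbounded;
\item if $|\sigma(\lambda)|=\lambda^\alpha$ with $0<\alpha<1$, then $|\sigma(t)|\leqslant Ct^\alpha$ on $\Lambda$ for some $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
After removing a prefix and a suffix of bounded length, a legal word is empty or is an image of a legal word. This gives the inclusions, with $F\subset\Lambda+\Lambda$. By iteration, every positive $t\in\Lambda$ has the form $\sum_{j\leqslant n}d_j\lambda^j$ with $d_j\in F$ and $d_n>0$. Thus $\lambda^n=O(t)$ and $|\sigma(t)|=O(\sum_{j\leqslant n}|\sigma(\lambda)|^j)$, which gives all the upper bounds.

For (2), take a word in some $\vt^k(a)$ in which $a$ occurs at two geometric positions $d\neq d'$. Following one of these occurrences at each step shows that $\sum_{j<n}d_j\lambda^{kj}\in\Lambda$ for all $d_j\in\{d,d'\}$. If the $d_j$ are independent and uniform, the image of this sum under $\sigma$ has variance $n|\sigma(d-d')|^2/4$.
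\end{proof}

\subsection{Substitutive sequences}
A one-sided sequence is \emph{$\alpha$-substitutive} if it is a letter-to-letter image of a fixed point $\theta^\infty(a)$ containing all letters, where the matrix of $\theta$ has spectral radius $\alpha$. It is \emph{$\ell$-automatic} if $\theta$ can be taken of constant length $\ell$. A Perron number is a real algebraic integer greater than $1$ that exceeds its other conjugates in modulus. Two numbers greater than $1$ are \emph{multiplicatively independent} if the ratio of their logarithms is irrational.

\begin{theorem}\label{THM:classical}
\leavevmode
\begin{enumerate}
\item (Fagnot \cite{Fagnot}) If $\ell,\ell'$ are multiplicatively independent, an $\ell$-automatic and an $\ell'$-automatic sequence with the same subwords are ultimately periodic.
\item (Durand \cite{Durand}) If $\alpha,\beta$ are multiplicatively independent Perron numbers, a sequence that is both $\alpha$- and $\beta$-substitutive is ultimately periodic.
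\item (\cite[Sec.~2.4]{Durand}) The image of an $\alpha$-substitutive sequence under a non-erasing morphism is $\alpha^k$-substitutive for some $k\in\N$.
\end{enumerate}
\end{theorem}

\subsection{Source sets}
Let $\vt$ have constant length $\ell$. Following Ban, Lai and Su \cite{BLS}, the \emph{source set} of a word $w$ of length $\ell^n$ is $\{a:w\in\vt^n(a)\}$. Let $\mc T_n$ be the family of non-empty source sets of such words, and $W_n(T)$ the set of words of length $\ell^n$ with source set $T$. The concatenation of $\ell$ such words with source sets $T_1,\dots,T_\ell$ has source set
\[
F(T_1,\dots,T_\ell)=\{a:\vt(a)\cap T_1\cdots T_\ell\neq\varnothing\}.
\]
This gives a polynomial recursion for the numbers $\#W_n(T)$ \cite[Thm.~2.1]{BLS}. We define column stochastic matrices $Q_n$, indexed by $\mc T_n\times\mc T_{n+1}$, by
\[
Q_n(T',T)=\sum_{F(T_1,\dots,T_\ell)=T}\frac{\#\{i:T_i=T'\}}{\ell}\cdot\frac{\#W_n(T_1)\cdots\#W_n(T_\ell)}{\#W_{n+1}(T)}.
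\]

\section{Main results}\label{SEC:main}

We begin with the analogue of Moss\'e's theorem. Recall that a minimal subshift is sofic precisely if it is periodic.

\begin{itheorem}\label{THM:A}
Let $\vt$ be a primitive, geometrically compatible random substitution. Then $X_\vt$ is non-sofic if and only if there is an $n$-synchronising pair for every $n\in\N$. If $\lambda$ is not an integer, both statements hold.
\end{itheorem}

One cannot also recover the types of the inflation words, since each letter may be replaced by two interchangeable copies. Nor can one find forced positions in every point. For the random period doubling substitution $a\mapsto\{ab,ba\}$, $b\mapsto\{aa\}$, the quantity $|w|_a-2|w|_b$ is unbounded but $o(|w|)$ on legal words, so the subshift is not sofic. It contains $(aab)^\Z$, which has odd period and therefore no $1$-forced position. Forced positions do occur in all transitive points, and this suffices for long-range order.

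\begin{icorollary}\label{COR:B}
Let $\vt$ be primitive and geometrically compatible, and suppose that $X_\vt$ is not sofic.
\begin{enumerate}
\item If $\lambda$ is an integer or a Pisot number and all $L_a$ lie in $\Z[\lambda]$, then every element of $\Z[1/\lambda]$ is an eigenvalue of every fully supported ergodic measure on $Y_\vt$.
\item If $\vt$ has constant length $\ell$, then $X_\vt$ is not topologically mixing, and every fully supported ergodic measure has the $\ell$-adic odometer as a factor.
\end{enumerate}
\end{icorollary}

Under the assumption of recognisability, (2) was known from \cite{MRST} and \cite[Sec.~5]{GM}. Next, we state the analogue of Cobham's theorem. The two length vectors may be normalised arbitrarily.

\begin{itheorem}\label{THM:C}
Let $\vt,\vt'$ be primitive, geometrically compatible random substitutions with multiplicatively independent inflation factors $\lambda,\lambda'$. If a tiling space over a subshift $Z$ is a local factor of both $Y_\vt$ and $Y_{\vt'}$, then $\lambda$ and $\lambda'$ are integers and $Z$ is sofic.

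In particular, if $\vt$ and $\vt'$ have multiplicatively independent constant lengths, then every subshift that is a factor of both $X_\vt$ and $X_{\vt'}$ is sofic.
\end{itheorem}

The sofic case occurs, since $a\mapsto\mc A^\ell$ generates the full shift for every $\ell\geqslant2$. For non-constant length, the theorem concerns the geometric hulls, and we make no claim about symbolic factor maps that ignore the tile lengths.

Finally, we classify intrinsic ergodicity in the constant length setting.

\begin{itheorem}\label{THM:D}
Let $\vt$ be a primitive random substitution of constant length $\ell$. If $X_\vt$ is sofic, it is intrinsically ergodic. Otherwise, its measures of maximal entropy are in affine bijection with the sequences $(\pi_n)_{n\geqslant0}$ of probability vectors on $\mc T_n$ such that
\begin{equation}\label{EQ:chain}
\pi_n=Q_n\pi_{n+1}\ \text{ for all }n,\qquad \lim_{n\to\infty}\ell^{-n}\sum_{T\in\mc T_n}\pi_n(T)\log\#W_n(T)=h_{\operatorname{top}}(X_\vt).
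\end{equation}
\end{itheorem}

If the sets $\vt(a)$ are pairwise disjoint, then all source sets are singletons, the $Q_n$ are the matrices of \cite{GM}, and the second condition is automatic by \cite[Thm.~A]{GM}. In this case, the criterion of Gohlke and Mitchell holds unchanged with ``non-sofic'' in place of ``recognisable''.

\section{Integer inflation factors}\label{SEC:integer}

Throughout this section, $\lambda=\ell$ is an integer, all $L_a$ are integers, and $c=\max_aL_a$.

\subsection{Boxes and components}
Dividing each tile $a$ into unit cells $(a,0),\dots,(a,L_a-1)$ identifies the tilings in $Y_\vt$ that have integer vertices with a subshift $\Xt_\vt$. For $\tau\in\Xt_\vt$, let $\vt^m(\tau)\subset\Xt_\vt$ be the set obtained by stretching $\tau$ by $\ell^m$ and filling each stretched tile with an inflation word of its type. The stretched tiles have length at most $c\ell^m$ and are filled independently.

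Let $\phi\colon\Xt_\vt\to Z$ be a factor map onto a subshift $Z\subset\mc B^\Z$, given by a block code of radius $r$. We call $B_m(\tau)=\phi(\vt^m(\tau))$ a \emph{box}, and put $Z_m=\bigcup_\tau B_m(\tau)$.

For a transitive $z\in Z$ and $q\in\N$, the closure $C_q(z)$ of $\{S^{qi}z:i\in\Z\}$ is called a \emph{$q$-component}. Parts (a) and (b) of the next lemma hold for any subshift with a transitive point; compare \cite{Banks}.

\begin{lemma}\label{LEM:components}
\leavevmode
\begin{enumerate}
\item[(a)] Any two $q$-components are shifts of each other, and they coincide if they share a transitive point. Hence the least $p(q)>0$ with $S^{p(q)}C_q(z)=C_q(z)$ does not depend on $z$. It divides $q$.
\item[(b)] If $q$ divides $q'$, then $p(q)=\gcd(q,p(q'))$.
\item[(c)] The set $Z_m$ is an $\ell^m$-component. A box that contains a transitive point $z$ is contained in $C_q(z)$ for every $q$.
\end{enumerate}
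\end{lemma}

\begin{proof}
(a) The shifts of a component cover $Z$. If $z'\in S^jC_q(z)$ is transitive, choose $i$ with $z\in S^iC_q(z')$. Then $C_q(z)\subset S^iC_q(z')\subset S^{i+j}C_q(z)$. As $S^q$ fixes these sets, they are equal, and $C_q(z')=S^jC_q(z)$.

(b) We have $C_q(z)=\bigcup_iS^{iq}C_{q'}(z)$. By (a), the point $S^tz$ lies in the left side precisely if $t\in p(q)\Z$, and in the right side precisely if $t\in q\Z+p(q')\Z$.

(c) Let $C=C_q(\tau^*)$ be a $q$-component of $\Xt_\vt$ and let $B=\bigcup_{\tau\in C}B_m(\tau)$. This set is closed and $S^{q\ell^m}$-invariant, and its shifts cover $Z$. The point $\tau^*$ is recurrent under $S$ and hence under $S^q$. Thus every central word of a point of $C$ occurs in $\tau^*$ at infinitely many multiples of $q$. Filling disjoint occurrences in all possible ways gives a point whose $S^{q\ell^m}$-orbit is dense in $B$. So $B$ is a $q\ell^m$-component. For $q=1$, this is the first claim. If $z\in B_m(\tau)$ is transitive, choose $C$ containing $\tau$. Then $B_m(\tau)\subset B=C_{q\ell^m}(z)\subset C_q(z)$.
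\end{proof}

The rest of this section proves the following criterion.

\begin{prop}\label{PROP:sofic}
The subshift $Z$ is sofic in each of the following cases.
\begin{enumerate}
\item[(I)] We have $p(\ell^j)<\ell^j$ for some $j$.
\item[(II)] It is also a factor of $\Xt_{\vt'}$, where $\vt'$ has integer tile lengths and an integer inflation factor $\ell'$ that is multiplicatively independent of $\ell$.
\end{enumerate}
\end{prop}

We treat both cases together, putting $\vt'=\vt$ in case (I). Objects belonging to $\vt'$ carry a prime, and $r$ is a radius for both factor maps. For every fixed $J\in\N$,
\begin{equation}\label{EQ:gcd}
\gcd\bigl(J\ell^n,\,p(J\ell'^{\,n'})\bigr)=o(\ell^n)\qquad\text{as }n,n'\to\infty\text{ with }\ell^n\asymp\ell'^{\,n'}.
\end{equation}
Indeed, in case (I), some prime power divides $\ell^j$ but not $p(\ell^j)$. By Lemma~\ref{LEM:components}(b), it divides no $p(q)$, which gives \eqref{EQ:gcd}. In case (II), a failure of \eqref{EQ:gcd} would make $\ell'^{\,n'}/\ell^n$ a ratio of bounded integers infinitely often, contrary to independence. Note that both hypotheses persist when we pass to powers of the random substitutions.

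\subsection{Profiles}
We first record which words are possible at each position of a box. This information evolves under a deterministic substitution. For a non-empty set $\Gamma$ of three-letter words of $\Xt_\vt$ and $0\leqslant j<\ell^k$, put
\[
\Theta^k(\Gamma)_j=\{x_{[j-1,j+2)}:x\in\vt^k(\tau),\ \tau_{[-1,2)}\in\Gamma\}.
\]
The possible fillings of three stretched cells depend only on those cells. Hence $\Theta^k$ is the $k$th power of a substitution $\Theta$ of length $\ell$, whose letters are the sets $\Gamma$. It respects inclusion.

\begin{lemma}\label{LEM:skeleton}
After replacing $\vt$ by a power, there is a family $\mc C$ of sets $\Gamma$ on which $\Theta$ is a primitive substitution, with the following properties.
\begin{enumerate}
\item Call $j\in[0,\ell^k)$ \emph{stable} if $\Theta^k(\{w\})_j=\Theta^k(\Gamma)_j$ whenever $w\in\Gamma\in\mc C$. The proportion $\varepsilon_k$ of unstable $j$ tends to $0$.
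\item For every $\tau\in\Xt_\vt$, the subshift $X_\Theta\subset\mc C^\Z$ has a point $\gamma$ with $\tau_{[i-1,i+2)}\in\gamma_i$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d_k(\Gamma)$ be the mean cardinality of the letters of $\Theta^k(\Gamma)$, and let $\delta_k=\min_wd_k(\{w\})$. Then $d_k(\Gamma)\geqslant\delta_k$, and $d_{k+e}(\Gamma)$ is the mean of $d_k$ over the letters of $\Theta^e(\Gamma)$. So $\delta_k$ increases to a finite limit $\delta$.

Call $\Gamma$ attainable if it is contained in a letter of $\Theta^e(\{w\})$ for some $e$ and $w$. By primitivity, any sufficiently stretched cell can be filled so as to contain a prescribed word of $\Xt_\vt$. For attainable $\Gamma$, we can therefore find one $e$ that works for all $w$. This gives
\[
\delta_{k+e}\geqslant(1-\ell^{-e})\delta_k+\ell^{-e}d_k(\Gamma),
\]
so $d_k(\Gamma)\to\delta$. The attainable sets are closed under $\Theta$, so a power of $\Theta$ restricts to a primitive substitution on a family $\mc C$ of attainable sets. For $w\in\Gamma\in\mc C$, each letter of $\Theta^k(\{w\})$ is contained in the corresponding letter of $\Theta^k(\Gamma)$, and both mean cardinalities tend to $\delta$. This proves (1). Part (2) follows by compactness, again because any word can be placed inside a stretched cell.
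\end{proof}

Fix $N\in\N$, and let $n$ be minimal with $\ell^n\geqslant N+r$. The \emph{$N$-profile} of a set $E\subset Z$ is the sequence of sets
\[
E[s]=\{z_{[s-N,s+N)}:z\in E\},\qquad s\in\Z.
\]
For $0\leqslant s<\ell^n$, the set $B_n(\tau)[s]$ depends only on $\tau_{[-1,2)}$. Let $\kappa(\Gamma)_s$ be the union of these sets over $\tau_{[-1,2)}\in\Gamma$. Then $\kappa$ is a morphism of length $\ell^n$, and the profile of $B_{n+k}(\tau)$ is the image of $(\{\tau_{[i-1,i+2)}\})_{i\in\Z}$ under $\kappa\Theta^k$. Put
\[
\mc P_{n+k}=\kappa\Theta^k(X_\Theta),\qquad\mc P=\bigcup_jS^j\mc P_n.
\]
The subshift $\mc P$ is minimal, uniquely ergodic and generated by an $\ell$-automatic sequence. The set $\mc P_m$ is one of its $\ell^m$-components.

Call $s\in\Z$ \emph{$k$-good} if $\lfloor s/\ell^n\rfloor\bmod\ell^k$ is stable. The other integers have density $\varepsilon_k$, independently of $N$. By Lemma~\ref{LEM:skeleton}, for every $\tau$ and $k$ there is $P\in\mc P_{n+k}$ with
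\begin{equation}\label{EQ:dominate}
B_{n+k}(\tau)[s]\subset P_s\ \text{ for all }s,\qquad B_{n+k}(\tau)[s]=P_s\ \text{ for all $k$-good }s.
\end{equation}

\begin{lemma}\label{LEM:periodic}
For every $N$, we have $\mc P=\mc P'$, and this subshift is a periodic orbit.
\end{lemma}

\begin{proof}
Let $m=n+k$, and let $m'$ be much larger than $m$. Choose a transitive $z$ in a box $B_m(\tau)$, and $t$ with $S^tz\in Z'_{m'}$. By Lemma~\ref{LEM:components}, $S^tB_m(\tau)\subset Z'_{m'}$. We claim that, for some $\tau'$,
\begin{equation}\label{EQ:reparse}
B_m(\tau)[t+s]\subset B'_{m'}(\tau')[s]\quad\text{for all but }O(\ell^m)\text{ values }s\in[0,\ell'^{\,m'}),
\end{equation}
with a constant that depends only on $\vt$ and $\vt'$. The right side depends only on the word $w'=\tau'_{[-1,2)}$. If the claim fails, we can select for each $w'$ a position and a word that violate the inclusion, with the positions more than $(c+2)\ell^m$ apart. The selected words depend on disjoint sets of stretched tiles, so a single point of $B_m(\tau)$ shows all of them. Its image under $S^t$ lies in no box $B'_{m'}(\tau')$, a contradiction.

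By \eqref{EQ:dominate} and \eqref{EQ:reparse}, there are $P\in\mc P_m$ and $P'\in\mc P'_{m'}$ with $P_{t+s}\subset P'_s$ for all but a proportion $\varepsilon_k+o(1)$ of the $s\in[0,\ell'^{\,m'})$, as $m'\to\infty$. Letting $k\to\infty$ and using unique ergodicity, the mean cardinality of a letter in $\mc P$ is at most that in $\mc P'$. By symmetry, the two means are equal. Hence $P_{t+s}=P'_s$ for a proportion of the $s$ that is as close to $1$ as we please. In particular, $S^tP$ and $P'$ can be made to agree on arbitrarily long intervals, and minimality gives $\mc P=\mc P'$. In case (II), Theorem~\ref{THM:classical}(1) now finishes the proof.

In case (I), fix $j\geqslant n$ such that $\ell^j$ divides no $p(q)$. Above, we may take $m\geqslant j$, $z\in Z_{m'}\subset Z_m$ and $t=p(\ell^{m'})$. Then $P,P'\in\mc P_j$. Passing to a limit shows that $S^t\mc P_j$ meets $\mc P_j$ for some $t\notin\ell^j\Z$. By Lemma~\ref{LEM:components}(a), condition (I) holds for the subshift $\mc P$. As in \eqref{EQ:gcd}, the set $\mc P_i$ is therefore invariant under $S^{p_i}$ for some positive $p_i=o(\ell^i)$.

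We conclude with a pigeonhole argument in the manner of \cite{Mosse1}. Choose $M$ such that every word of length $M$ in $X_\Theta$ contains all its words of length $2$. The points of $\mc P_i$ have at most $(\#\mc C)^{M+1}$ restrictions to $[0,(M+1)\ell^i)$. Comparing the shifts of one point by multiples of $p_i$, we find an interval of length $(M+1)\ell^i$ on which it has a period $u\leqslant(\#\mc C)^{M+1}p_i$. For large $i$, we have $u\leqslant\ell^i$. The interval contains $\kappa\Theta^{i-n}(\Gamma\Gamma')$ for every word $\Gamma\Gamma'$ of $X_\Theta$. So all points of $\mc P_i$ have period $u$.
\end{proof}

Let $q_N$ be the least period of this orbit. Fix a transitive $z\in Z$ and put $E=\bigcap_qC_q(z)$. As $z\in E$, the words occurring in $E$ form the language of $Z$.

\begin{lemma}\label{LEM:limit}
The $N$-profile of $E$ has least period $q_N$. We have $q_N\mid q_{N+1}$ and $q_N=o(N)$. If $z\in B_{n+k}(\tau)$, then $B_{n+k}(\tau)[s]=E[s]$ for all $k$-good $s$.
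\end{lemma}

\begin{proof}
Let $q$ be a multiple of $q_N$. Given $k$, shift $z$ so that it lies in a box $B=B_{n+k}(\tau)$, and take $P$ as in \eqref{EQ:dominate}. By Lemma~\ref{LEM:components}(c), and because $P$ has period $q_N$,
\[
B[s]\subset E[s]\subset C_q(z)[s]\subset C_{q_N}(z)[s]\subset P_s.
\]
For $k$-good $s$, these sets are equal, which proves the last claim. If $\varepsilon_k<1/q$, every residue class modulo $q$ contains a $k$-good integer, so the last three sets are equal for all $s$. Thus all the sets $C_q(z)$ with $q_N\mid q$ have the same profile, which lies in $\mc P$. By compactness, it is also the profile of $E$. The $N$-profile is obtained from the $(N+1)$-profile by trimming words, so $q_N\mid q_{N+1}$.

The least period of the sequence of blocks $(\kappa(\gamma_i))_{i\in\Z}$, for $\gamma\in X_\Theta$, depends only on the partition of $\mc C$ into the fibres of $\kappa$. There are finitely many partitions. Hence there is $J$, independent of $N$, such that $q_N$ divides $J\ell^n$ and likewise $J\ell'^{\,n'}$. Since the profile of $C_{q_N}(z)$ has least period $q_N$, we have $p(q_N)=q_N$. So $q_N$ divides $p(J\ell'^{\,n'})$ by Lemma~\ref{LEM:components}(b), and \eqref{EQ:gcd} gives $q_N=o(N)$.
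\end{proof}

\subsection{Cuts of bounded rank}
Let $f_t(w)=1$ if $w$ occurs in some point of $E$ starting at position $t$, and $f_t(w)=0$ otherwise. Consider the matrix
\[
H_{s,N}=\bigl(f_{s-|u|}(uv)\bigr)_{|u|,|v|\leqslant N},
\]
where $u,v$ range over words on $\mc B$, including the empty word. Ranks are taken over $\Q$.

\begin{lemma}\label{LEM:rank}
There is $D\in\N$ such that, for all large $N$, some $s_N\in\Z$ satisfies $\rank H_{s_N,N}\leqslant D$.
\end{lemma}

\begin{proof}
Fix $k$ with $2c'\varepsilon_k<1$. Let $m=n+k$, and let $m'$ be minimal with $\ell'^{\,m'}>(c+2)\ell^m$. Take a $\vt'$-legal word $ab$ and a word $v$ of $2r$ cells. Place words from $\vt'^{\,m'}(a)$ and $\vt'^{\,m'}(b)$ to the left and to the right of the origin, in all ways that show $v$ on $[-r,r)$. Apply $\phi'$ and restrict to $[-N,N)$. We call the resulting set of words a \emph{rectangle}. It is a product $UV$ of two sets of words of length $N$, since each half depends only on $v$ and on the inflation word on its own side. The number of rectangles has a bound $D_0$ independent of $N$.

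If some $E[s]$ is a union of rectangles $U_iV_i$, then row $u$ of $H_{s,N}$ is determined by the set of $i$ for which $u$ is a suffix of a word in $U_i$. The rank is then at most $D=2^{D_0}$. Suppose instead that every $E[s]$ has a word $w_s$ that lies in no rectangle contained in $E[s]$.

Shift $z$ so that $z\in B_m(\tau)$. The integers $t$ with $S^tz\in Z'_{m'}$ form a coset of $p(\ell'^{\,m'})\Z$. Modulo $\ell^m$, they are equidistributed on a coset of $g\Z$, where $g=\gcd(\ell^m,p(\ell'^{\,m'}))$. By \eqref{EQ:gcd}, $g\leqslant\ell^n$ for large $N$. Goodness is constant on aligned intervals of length $\ell^n$, so a proportion of at most $2\varepsilon_k$ of these $t$ are not $k$-good. We can therefore choose $t$ such that all the positions
\[
t_i=t+i\ell'^{\,m'},\qquad 0\leqslant i<c',
\]
are $k$-good.

By Lemma~\ref{LEM:limit}, $w_{t_i}\in B_m(\tau)[t_i]$, and these words depend on disjoint sets of stretched tiles. Refilling finitely many tiles of $z$ gives a transitive $z^*\in B_m(\tau)$ that shows $w_{t_i}$ at $t_i$ for all $i$. By Lemma~\ref{LEM:components}, $z^*$ has the same components as $z$. Hence $S^tz^*$ lies in a box $B'_{m'}(\tau')$, and this box is contained in $S^tE$. A tile of $\tau'$ starts at some cell $i$ with $0\leqslant i<c'$. Then $w_{t_i}$ lies in a rectangle contained in $B'_{m'}(\tau')[i\ell'^{\,m'}]\subset E[t_i]$, a contradiction.
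\end{proof}

\subsection{From bounded rank to soficity}
We build a linear automaton from one scale, by the standard Hankel matrix construction \cite{BR}, and show that it is correct on all scales.

\begin{proof}[Proof of Proposition~\ref{PROP:sofic}]
Let $R=2D+1$. Choose $N_0$ such that, for $N\geqslant N_0$, Lemma~\ref{LEM:rank} applies and $N\geqslant(D+1)Rq_N$. Shift $E$ so that $s_{N_0}=0$. Put $q=q_{N_0}$ and $\Sigma=\mc B^q$, and write $\Sigma^{\leqslant i}$ for the words made of at most $i$ blocks from $\Sigma$. Recall that $f_t(w)$ is $q_N$-periodic in $t$ if $|w|\leqslant2N$.

For $i\leqslant DR$, the matrix $H_i=(f_0(uv))_{u,v\in\Sigma^{\leqslant i}}$ is a non-zero submatrix of $H_{0,N_0}$. Its rank is non-decreasing in $i$, so $\rank H_i=\rank H_{i+R}$ for some $i\leqslant(D-1)R$. Let $V$ be the row space of $H_{i+R}$, with rows $\rho(u)$. Then $\dim V\leqslant D$, the rows with $u\in\Sigma^{\leqslant i}$ span $V$, and an element of $V$ is determined by its entries in the columns $\Sigma^{\leqslant i}$. For $a\in\Sigma$, any linear relation between rows $\rho(u)$ with $u\in\Sigma^{\leqslant i+R-1}$ therefore also holds between the rows $\rho(ua)$. So $\rho(u)M_a=\rho(ua)$ defines linear maps $M_a$ of $V$. For $w=a_1\cdots a_j\in\Sigma^*$, let $g(w)$ be the entry of $\rho(\epsilon)M_{a_1}\cdots M_{a_j}$ in the column of the empty word $\epsilon$. Then $g=f_0$ on $\Sigma^{\leqslant R}$.

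We claim that $f_t(w)=g(w)$ for all $t\in q\Z$ and $w\in\Sigma^*$. Take a counterexample with $|w|$ minimal, so that $|w|>Rq$, and let $N=\max\{|w|,N_0\}$. Then $|w|\geqslant Rq_N$. Choose $t_1<\dots<t_R$ in $[t,t+|w|)$, all congruent to $s_N$ modulo $q_N$, and write $w=u_iv_i$ with $|u_i|=t_i-t$. All the words $u_iv_j$ lie in $\Sigma^*$. Consider the $R\times R$ matrices
\[
F=\bigl(f_t(u_iv_j)\bigr)_{i,j},\qquad G=\bigl(g(u_iv_j)\bigr)_{i,j}.
\]
For $i<j$, the word $u_iv_j$ is shorter than $w$. Thus $F-G$ is triangular with non-zero diagonal, and has rank $R$. By periodicity, $F$ is a submatrix of $H_{s_N,N}$, so $\rank F\leqslant D$.

To bound the rank of $G$, let $e=s_N\bmod q$. Each $u_i$ has the form $\alpha\beta$ and each $v_j$ has the form $\gamma\delta$, with $\alpha,\delta\in\Sigma^*$, $|\beta|=e$ and $|\gamma|=q-e$. As $\dim V\leqslant D$, the span of the vectors $\rho(\epsilon)M_\alpha$ is attained with $\alpha\in\Sigma^{\leqslant D}$. The same holds for the linear functionals on $V$ defined by the words $\delta$. Hence $\rank G$ is at most the rank of the matrix $(g(\alpha\beta\gamma\delta))$ with rows $\alpha\beta$, columns $\gamma\delta$ and $\alpha,\delta\in\Sigma^{\leqslant D}$. These words have at most $R$ blocks, so this matrix is also a submatrix of $H_{s_N,N}$. We obtain $R\leqslant2D$, a contradiction.

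In particular, $g$ takes values in $\{0,1\}$. The matrix $(g(uv))_{u,v\in\Sigma^*}$ has finite rank, and so it has finitely many distinct rows. By the Myhill--Nerode theorem, $g^{-1}(1)$ is regular. Its set of subwords is the language of $Z$, which is therefore regular.
\end{proof}

\section{Synchronising pairs}\label{SEC:sync}

To find one forced position, it is enough to narrow the cuts down to a bounded number of candidates at every level.

\begin{lemma}\label{LEM:avoid}
Let $C\in\N$. Suppose that, for every $n$, there are $x\in X_\vt$ and a set of at most $C$ integers that contains a cut of each level-$n$ decomposition of $x$. Then there is a $k$-synchronising pair for every $k$.
\end{lemma}

\begin{proof}
Suppose that there is no $k$-synchronising pair. Then every point has a level-$k$ decomposition that avoids any one prescribed position. Take $x$ and $\{j_1,\dots,j_C\}$ for $n=Ck$. Assume that $x$ has a level-$ik$ decomposition, with sequence of types $y$, in which $j_1,\dots,j_i$ are not cuts. If $j_{i+1}$ is a cut, it corresponds to a position of $y$, and we compose with a level-$k$ decomposition of $y$ that avoids this position. Otherwise, we compose with an arbitrary one. After $C$ steps, we have a level-$n$ decomposition that avoids all the $j_i$, a contradiction.
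\end{proof}

\begin{lemma}\label{LEM:extremal}
If $\lambda$ is irrational, the hypothesis of Lemma~\ref{LEM:avoid} holds with $C=\#\mc A$.
\end{lemma}

\begin{proof}
Normalise $L$ to have entries in $\K$. Choose an embedding $\sigma$ other than the identity, and a real linear map $\chi\colon\C\to\R$ that is injective on the countable set $\sigma(\K)$. The function $f(w)=\chi(\sigma(L(w)))$ is additive and determines $L(w)$. By Lemma~\ref{LEM:lengths}, $f(w)=o(|w|)$ on legal words.

Fix $n$. For each letter $a$, let $s_a$ maximise $f$ among the non-empty suffixes of words in $\vt^n(a)$. In a level-$n$ decomposition of $x$, consider the inflation word that covers position $0$. Let $a$ be its type and $s$ its suffix starting at $0$. We claim that, for some $x$, every decomposition satisfies $f(s)=f(s_a)$. The first positive cut is then at one of the geometric distances $L(s_a)$ from the origin, and the lemma follows.

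If the claim is false, every $x$ has a decomposition with $f(s)\leqslant f(s_a)-\eta$, where $\eta>0$ depends only on $n$. Replace the inflation word by one that ends in $s_a$, and move the origin to the start of $s_a$. This gives a point of $X_\vt$ whose right half is obtained from that of $x$ by changing the prefix $s$ to $s_a$. Let $R$ bound the number of letters in a level-$n$ inflation word. After $k$ such steps, the first and last right halves have the form $uy$ and $u'y$, where $u,u'$ are legal, $|u|,|u'|\leqslant kR$ and $f(u')-f(u)\geqslant k\eta$. For large $k$, this is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:A}]
Let $\lambda$ be irrational. Synchronising pairs exist by the last two lemmas. A periodic point $u^\Z$ would give $kL(u)\in\Lambda$ for all $k$, contrary to Lemma~\ref{LEM:lengths}. So $X_\vt$ has no periodic points and is not sofic.

Now let $\lambda=\ell$ be an integer, and take integer lengths. If $X_\vt$ is not sofic, then neither is $\Xt_\vt$. Proposition~\ref{PROP:sofic}, with $\phi$ the identity, gives $p(\ell^n)=\ell^n$ for all $n$. By Lemma~\ref{LEM:components}, the geometric positions of the cuts of all level-$n$ decompositions of a transitive point lie in one residue class modulo $\ell^n$. Any $c$ consecutive elements of this class include a cut of each decomposition, so Lemma~\ref{LEM:avoid} applies.

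Conversely, suppose that an automaton with $e$ states recognises the language, and let $(u,v)$ be $n$-synchronising. Choose a legal word $uvwuv$ with $|w|\geqslant e$. By the pumping lemma, it stays legal after deleting between $1$ and $e$ suitable letters of $w$. Before and after the deletion, the geometric distance between the two forced positions is a multiple of $\ell^n$. Hence $\ell^n\leqslant ce$, which bounds $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{COR:B}]
The geometric distance between two $n$-forced positions lies in $\lambda^n\Lambda$. For constant length, all occurrences of an $n$-synchronising pair in a point are thus congruent modulo $\ell^n$. This excludes mixing, and defines an equivariant measurable map from the transitive points to the odometer.

For (1), let $\alpha\in\Z[1/\lambda]$. For large $n$ and all $t\in\Lambda$, the trace of $\alpha\lambda^nt$ is an integer. By Lemma~\ref{LEM:lengths}, the distance from $\alpha\lambda^nt$ to $\Z$ therefore tends to $0$, uniformly in $t\in\Lambda$. For a tiling $y$ over a transitive point, let $t_n(y)$ be the $n$-forced vertex nearest to the origin, taking the positive one in case of a tie. Then $\psi(y)=\lim_n\exp(-2\pi i\alpha t_n(y))$ exists and satisfies $\psi(y-t)=e^{2\pi i\alpha t}\psi(y)$.
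\end{proof}

\section{Independent inflation factors}\label{SEC:cobham}

In this section, $\vt$ and $\vt'$ are as in Theorem~\ref{THM:C}, and the tiling space $Y$ over $Z$ is a common local factor.

\subsection{The set of distances}
Let $\Delta$ be the set of distances between two vertices of a tiling in $Y$. There is $\rho$ such that the vertices of the image that lie in a tile of $y\in Y_\vt$ are determined by the \emph{collar} of that tile, the word of length $2\rho+1$ centred at it. For subsets of $\R$, write $E\sim E'$ if each is contained in finitely many translates of the other.

\begin{lemma}\label{LEM:distances}
We have $\Delta\sim\Lambda\sim\Lambda'\sim\lambda'\Lambda$ and $\Q(\lambda')=\K$. After a common rescaling, all entries of $L$ and $L'$ are algebraic integers in $\K$.
\end{lemma}

\begin{proof}
There are finitely many collars, so $\Delta$ is covered by finitely many translates of $\Lambda$. Fix a collar whose tile contains a vertex of the image, and $k$ such that this collar occurs in a word of $\vt^k(a)$ for every $a$. Using these words to fill two stretched tiles shows that $\lambda^k\Lambda$ is covered by finitely many translates of $\Delta$. As $\Lambda\sim\lambda\Lambda$ by Lemma~\ref{LEM:lengths}, we obtain $\Delta\sim\Lambda$. In the same way, $\Delta\sim\Lambda'\sim\lambda'\Lambda'$, which gives the first claim.

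Rescale so that $\Lambda\subset\K$. Two distinct elements of $\lambda'\Lambda$ lie in the same translate of $\Lambda$, so $\lambda'\in\K$. By symmetry, the two fields agree. Hence $\Lambda'\subset\gamma\K$ for some $\gamma>0$. Two distinct elements of $\Lambda'$ differ by an element of $\K$, so $\gamma\in\K$. It remains to clear denominators.
\end{proof}

We keep this normalisation. The translations in $\Lambda\sim\Lambda'\sim\lambda'\Lambda$ can then be taken in $\K$.

\subsection{Expanding conjugates}
We use Alexandrov's theorem in the following form \cite[Thm.~14.25]{Villani}. A convex function $h$ on an open set has a Hessian $D^2h(\psi)\geqslant0$ at almost every $\psi$. At such a point, $h$ is differentiable, and all subgradients at $\psi+v$ equal $\nabla h(\psi)+D^2h(\psi)v+o(|v|)$. The trace of $D^2h$ is the density of the absolutely continuous part of the distributional Laplacian, which is a positive measure. By the Lebesgue density theorem, the Hessians of two convex functions agree almost everywhere on the set where the functions agree.

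\begin{prop}\label{PROP:expanding}
No embedding $\sigma$ of $\K$ other than the identity satisfies $|\sigma(\lambda)|>1$.
\end{prop}

\begin{proof}
Suppose that $|\sigma(\lambda)|=\lambda^\alpha$ with $0<\alpha<1$. Put $\iota(t)=(t,\sigma(t))\in\R\times\C$, and let $A$ and $A'$ denote coordinatewise multiplication by $\iota(\lambda)$ and $\iota(\lambda')$. Let $G$ be the closure of the increasing union $\bigcup_nA^{-n}\iota(\Lambda)$. Then $AG=G$. The sets $\iota(\Lambda)$ and $A'\iota(\Lambda)$ are at finite Hausdorff distance, and $A^{-1}$ is a contraction that commutes with $A'$. Hence $A'G=G$ as well.

By Lemma~\ref{LEM:lengths}, $G\subset\{(t,z):t\geqslant0,\ |z|\leqslant Ct^\alpha\}$. It contains $\iota(L_a)$, whose two coordinates are non-zero. The closed subgroup of $\R_{>0}\times\C^*$ generated by $A$ and $A'$ preserves $G$. On this group, the homomorphism $(t,z)\mapsto|z|t^{-\alpha}$ is therefore bounded, and hence trivial. So the projection of the group to $\R_{>0}$ is proper. Its image is dense by independence, and is thus all of $\R_{>0}$. Being a Lie group, the group contains a one-parameter subgroup $(g_s)$ with first coordinate $e^s$.

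Let $U$ be the set of real linear functionals $\psi$ on $\R\times\C$ with $\psi(1,0)<0$. The function $h(\psi)=\max_G\psi$ is finite and convex on $U$. We show that $D^2h=0$ almost everywhere. For letters $a,b$, let $\Lambda_{ab}=\{L(u):aub\text{ legal}\}$. Let $R^n_{ab}$ be the set of sums $L(v)+L(w)$, where $v$ is a suffix of a word in $\vt^n(a)$ and $w$ is a prefix of a word in $\vt^n(b)$. Let $R^n_0$ be the set of lengths of subwords of level-$n$ inflation words. Empty words are allowed throughout. Then
\[
\Lambda=R_0^n\cup\bigcup_{a,b}\bigl(\lambda^n\Lambda_{ab}+R^n_{ab}\bigr).
\]
The sets $A^{-n}\iota(R^n_0)$ and $A^{-n}\iota(R^n_{ab})$ increase with $n$ and are uniformly bounded. Let $r_0$ and $r_{ab}$ be the support functions of their unions, and $h_{ab}$ that of $\iota(\Lambda_{ab})$. We obtain
\begin{equation}\label{EQ:support}
h=\max\Bigl\{r_0,\ \max_{a,b}(h_{ab}+r_{ab})\Bigr\}.
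\end{equation}
Locally on $U$, each $h_{ab}$ is the maximum of finitely many linear functions, so its Hessian vanishes almost everywhere. Now use $h(\psi)=h(\psi\circ A^{-k})$ in \eqref{EQ:support}. Almost everywhere, $D^2h$ agrees with the Hessian of one of the functions $\psi\mapsto r_0(\psi\circ A^{-k})$ or $\psi\mapsto r_{ab}(\psi\circ A^{-k})$. These convex functions tend to $0$ locally uniformly as $k\to\infty$. So their Laplacians tend to $0$ as distributions and, being positive, in mass on compact sets. Hence $D^2h=0$ almost everywhere.

Choose $\psi\in U$ with $\psi(\iota(L_a))>0$ and $D^2h(\psi)=0$. It attains its maximum on $G$ at $\xi=\nabla h(\psi)$. As $\xi\neq0$, its first coordinate is positive. The point $g_s^{-1}\xi$ maximises $\psi\circ g_s$ on $G$, so it is a subgradient of $h$ at $\psi\circ g_s$. Thus $g_s^{-1}\xi-\xi=o(s)$ as $s\to0$, which is false in the first coordinate.
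\end{proof}

\subsection{Pisot inflation factors}
In the Pisot case, the set $\Delta$ is generated by a deterministic substitution.

\begin{prop}\label{PROP:pisot}
If $\lambda$ is an irrational Pisot number, the sequence of gaps between consecutive elements of $\Delta$ is $\lambda^j$-substitutive for some $j\in\N$, and is not ultimately periodic.
\end{prop}

\begin{proof}
Since $\Delta\sim\Lambda$, the set $\Delta$ is locally finite and has bounded gaps. Passing to a power of $\vt$, we may assume that there are a marginal $\theta$ and a letter $a$ such that $\theta(a)$ begins with $a$. The fixed point $\theta^\infty(a)$ tiles $[0,\infty)$ by intervals $I_i=[t_i,t_{i+1})$ with $t_i\in\Lambda$, and each $\lambda I_i$ is a union of such intervals.

For collars $u,v$, let $\Lambda_{uv}\subset\Lambda$ be the set of distances from the left end of a tile with collar $u$ to the left end of a later tile with collar $v$. For large $t$, we have
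\begin{equation}\label{EQ:local}
t\in\Lambda_{uv}\iff t\in\bigcup_{u',v'}\bigl(\lambda\Lambda_{u'v'}+F^{uv}_{u'v'}\bigr),\qquad
t\in\Delta\iff t\in\bigcup_{u,v}\bigl(\Lambda_{uv}+F_{uv}\bigr),
\end{equation}
for suitable finite sets $F^{uv}_{u'v'}$ and $F_{uv}$. The first relation holds because the collar of a tile lies in the image of the collar of its parent, and because distant collars are substituted independently.

Label $I_i$ by its letter, by $\min\{i,i_0\}$, and by the sets $(\Lambda_{uv}-t_i)\cap[-R,R]$. By Lemma~\ref{LEM:lengths}, $\Lambda-\Lambda$ consists of algebraic integers in $\K$ whose other conjugates are bounded, so it is locally finite. Hence there are finitely many labels. Choose first $R$ and then $i_0$ large. By \eqref{EQ:local}, the label of $I_i$ determines the labels of the intervals in $\lambda I_i$, and also the gaps of $\Delta$ that start in $I_i$. So the sequence of labels is the fixed point of a substitution $\zeta$, and the sequence of gaps is its image under a morphism $g$. The interval lengths form a positive eigenvector for the matrix of $\zeta$, so the spectral radius is $\lambda$. As the gaps are bounded, $g\zeta^k$ is non-erasing for large $k$. Theorem~\ref{THM:classical}(3) gives the first claim.

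If the gaps were ultimately periodic, some translate of $\Lambda$ would contain infinitely many terms of an arithmetic progression. Then $\Lambda-\Lambda$ would contain arbitrarily large integer multiples of a non-zero element of $\K$, although its conjugates are bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:C}]
Suppose that $\K\neq\Q$. By Proposition~\ref{PROP:expanding} and symmetry, $|\sigma(\lambda)|\leqslant1$ and $|\sigma(\lambda')|\leqslant1$ for every $\sigma$ other than the identity. The set $\sigma(\Lambda)$ is bounded if and only if $\sigma(\Lambda')$ is. By Lemma~\ref{LEM:lengths}, either $\lambda$ and $\lambda'$ are both Pisot numbers, or both have a conjugate on the unit circle. The first case contradicts Proposition~\ref{PROP:pisot} and Theorem~\ref{THM:classical}(2). In the second case, both are Salem numbers that generate $\K$. They are then units, $\K$ has exactly one other real embedding, which inverts both, and all their non-real conjugates have modulus $1$. So their images in the logarithmic lattice of units are proportional. This makes them multiplicatively dependent, again a contradiction.

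Hence $\K=\Q$, and $\lambda$, $\lambda'$ and all entries of $L$ and $L'$ are integers. Let $Y_0,Y_0'\subset Y$ be the images of the tilings with integer vertices in $Y_\vt$ and $Y_{\vt'}$. Recording the pattern on each interval $[i,i+1)$ turns them into subshifts, which are factors of $\Xt_\vt$ and $\Xt_{\vt'}$. The real translates of either set cover $Y$. Considering transitive points gives $Y_0\subset Y_0'+t\subset Y_0+t'$ for some $t,t'\in\R$. The vertices of tilings in $Y_0$ take finitely many values modulo $1$, so $t'$ is rational, and the inclusions are equalities. Thus $Y_0$ is a factor of both $\Xt_\vt$ and $\Xt_{\vt'}$, and is sofic by Proposition~\ref{PROP:sofic}. Reading off the labels of the tiles is a morphism that maps the language of $Y_0$ onto a language whose subwords form the language of $Z$. So $Z$ is sofic.

The statement about constant length follows by giving all tiles length $1$.
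\end{proof}

\section{Intrinsic ergodicity without recognisability}\label{SEC:mme}

Let $\vt$ have constant length $\ell$, and write $h=h_{\operatorname{top}}(X_\vt)$. For $\omega$ in the $\ell$-adic odometer $\Z_\ell$, let $\omega_n\in[0,\ell^n)$ be its residue modulo $\ell^n$. The compact set
\[
\widehat X=\{(x,\omega)\in X_\vt\times\Z_\ell:S^{-\omega_n}x\in\vt^n(X_\vt)\text{ for all }n\}
\]
is invariant under $(S,+1)$ and projects onto $X_\vt$. The projection preserves the entropy of every invariant measure, as the odometer has zero entropy. The coordinate $\omega$ divides $x$ into \emph{level-$n$ blocks} of length $\ell^n$. Theorem~\ref{THM:A} allows us to work with $\widehat X$ instead of $X_\vt$.

\begin{lemma}\label{LEM:lift}
If $X_\vt$ is not sofic, each of its measures of maximal entropy has a unique invariant lift to $\widehat X$.
\end{lemma}

\begin{proof}
By Theorem~\ref{THM:A}, a transitive point has only one preimage. So it suffices to show that every ergodic measure $\mu$ of maximal entropy has full support. Suppose that a legal word $v$ has measure zero. Choose $n$ and words $u_a\in\vt^n(a)$ that contain $v$. Lift $\mu$ to the space of points with a level-$n$ decomposition, and condition on a cut at $0$. This gives a stationary process of blocks $w_i$ and types $y_i$, in which $w=(w_i)$ has entropy $h(w)=\ell^nh$. Replace each $w_i$ by $u_{y_i}$, independently with probability $\epsilon$. The new process $w'$ determines which blocks were replaced, as well as all the other blocks. Hence
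\[
h(w)+\epsilon\log(1/\epsilon)\leqslant h(w')+\epsilon\,\ell^n\log\#\mc A.
\]
For small $\epsilon$, this gives $h(w')>\ell^nh$. That is impossible, since the concatenation of $w'$ lies in $X_\vt$.
\end{proof}

The remaining argument adapts that of \cite{GM}, with source sets in place of letters.

\begin{proof}[Proof of Theorem~\ref{THM:D}]
Irreducible sofic shifts are intrinsically ergodic \cite{Weiss}. In the non-sofic case, by Lemma~\ref{LEM:lift}, we have to classify the measures of maximal entropy on $\widehat X$.

Let $\mu$ be such a measure. Conditionally on $\omega_n=0$, the level-$n$ blocks $w_i$ and their source sets $T_i$ form stationary processes. Let $\pi_n$ be the law of $T_0$, and put $e_n=\sum_T\pi_n(T)\log\#W_n(T)$. Resampling each block independently and uniformly in $W_n(T_i)$ keeps the sequence in $X_\vt$, and gives a process of entropy $h(T)+e_n$. Hence
\[
\ell^nh=h(w)\leqslant h(T)+\operatorname{H}(w_0\mid T_0)\leqslant h(T)+e_n\leqslant\ell^nh.
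\]
So $w_0$ is uniform given $T_0$, which implies $\pi_n=Q_n\pi_{n+1}$. Since $h(T)\leqslant\#\mc A\log2$, we also have $\ell^{-n}e_n\to h$. The blocks that contain the origin almost surely exhaust $\Z$, so the affine map $\mu\mapsto(\pi_n)$ is injective.

Conversely, let $(\pi_n)$ satisfy \eqref{EQ:chain}. Let $\omega_n$ be uniform. Independently, choose the level-$n$ block $w$ that contains the origin by drawing $T$ from $\pi_n$ and then $w$ uniformly from $W_n(T)$. Given their source sets, the $\ell$ parts of a uniform word in $W_{n+1}(T)$ are again uniform. Together with $\pi_n=Q_n\pi_{n+1}$, this makes the prescriptions for different $n$ consistent. By compactness, they define a measure $\mu$ on $\widehat X$. It is invariant, since the shift changes the law of $(\omega_n,w)$ by at most $\ell^{-n}$ in total variation. Average the subadditivity of entropy over the $k$ ways of dividing $w$ into windows of length $k$ and two remainders. With concavity, this gives
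\[
e_n\leqslant\operatorname{H}(w)\leqslant\frac{\ell^n}{k}\operatorname{H}_\mu(x_{[0,k)})+2k\log\#\mc A.
\]
Dividing by $\ell^n$, and letting first $n$ and then $k$ tend to infinity, shows that $\mu$ has entropy $h$.
\end{proof}

\end{document}
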